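\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pts}{\mathcal P}
\newcommand{\circles}{\mathcal C}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the point-circle incidence bound\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sharir, Sheffer, and Zahl that $m$
points and $n$ circles in $\RR^3$, with at most $q\le n$ of the circles on any
plane or sphere, have
\[
O\big(m^{3/7+\eps}n^{6/7}+m^{2/3+\eps}n^{1/2}q^{1/6}
+m^{6/11+\eps}n^{15/22}q^{3/22}+m+n\big)
\]
incidences. The proof also removes the $\eps$'s and gives the better dependence
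on $q$ that was later found by Sharir and Solomon.

Both earlier proofs rest on the theory of complex surfaces ruled by lines or by
curves. We replace this theory by a fact from classical differential geometry,
which we prove by comparing three Taylor coefficients: a smooth non-umbilic
point of a surface lies on at most ten circles contained in the surface.
\end{abstract}

\section{Introduction}

The polynomial partitioning technique of Guth and Katz \cite{GK15} splits an
incidence problem in $\RR^3$ into two parts. Incidences inside the cells are
counted by elementary means. Incidences on the partitioning surface require
some knowledge of the points where many curves of that surface meet. For lines
this knowledge is easy to obtain \cite{EKS11,GK10}. A point on three lines of a
surface is singular or flat, such points are zeros of a polynomial of
controlled degree, and a surface that is flat everywhere is a plane. In this
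paper we show that circles can be treated in the same way, with
\emph{umbilic} points in place of flat ones.

Write $I(\pts,\circles)$ for the number of incidences between a set $\pts$ of
$m$ points and a set $\circles$ of $n$ circles. In the plane, the results of
\cite{ANPPSS04,AS02,MT06} give
\begin{equation}\label{eq:planar}
I(\pts,\circles)=O\big(m^{2/3}n^{2/3}+m^{6/11}n^{9/11}\log^{2/11}(m+2)+m+n\big).
\end{equation}
The same bound holds on a sphere, by stereographic projection from a point that
is not in $\pts$ and lies on none of the circles. Aronov, Koltun, and Sharir
\cite{AKS05} obtained essentially this bound in every dimension. Sharir,
Sheffer, and Zahl then showed that one can do better in $\RR^3$ when the
circles do not concentrate on a plane or a sphere.

\begin{theorem}[Sharir, Sheffer, and Zahl \cite{SSZ15}]\label{th:ssz}
Suppose that $\pts$ consists of $m$ points and $\circles$ of $n$ circles in
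$\RR^3$, and that every plane and every sphere contains at most $q\le n$ of the
circles. Then, for every $\eps>0$,
\[
I(\pts,\circles)=O_\eps\big(m^{3/7+\eps}n^{6/7}+m^{2/3+\eps}n^{1/2}q^{1/6}
+m^{6/11+\eps}n^{15/22}q^{3/22}+m+n\big).
\]
\end{theorem}

We prove the theorem in the following stronger form. This form is due to Sharir
and Solomon \cite[Theorem 1.6]{SS20}, who have $m^3/q$ inside the logarithm.

\begin{theorem}\label{th:main}
Suppose that $\pts$ consists of $m$ points and $\circles$ of $n$ circles in
$\RR^3$, and that every plane and every sphere contains at most $q$ of the
circles. Then, with an absolute implied constant,
\[
I(\pts,\circles)=O\big(m^{3/7}n^{6/7}+m^{2/3}n^{1/3}q^{1/3}
+m^{6/11}n^{5/11}q^{4/11}\log^{2/11}(m+2)+m+n\big).
\]
\end{theorem}

\paragraph{Remarks.}
(1) Theorem~\ref{th:main} implies Theorem~\ref{th:ssz} term by term, since
$q\le n$ gives $n^{1/3}q^{1/3}\le n^{1/2}q^{1/6}$ and
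$n^{5/11}q^{4/11}\le n^{15/22}q^{3/22}$. It likewise implies the $\eps$-free
bound of \cite[Theorem 1.2]{SSZ15}, with no restriction on $m$.
\medskip

\noindent (2) Like both earlier proofs, ours takes the planar bound
\eqref{eq:planar} as given. Some such input is unavoidable. Indeed,
$m^{3/7}n^{6/7}=(m^{6/11}n^{9/11})^{11/14}n^{3/14}$, so the case $q=n$ of
Theorem~\ref{th:ssz} gives back \eqref{eq:planar} up to a factor of $m^\eps$.
We apply \eqref{eq:planar} only to points and circles on a single plane or
sphere.
\medskip

\noindent (3) Zahl \cite{Zahl19} has a different three-dimensional bound, which
is better in some ranges of the parameters. We do not reprove that bound, nor
the bound of \cite{SSZ15} for unit circles.

\paragraph{The earlier proofs.}
The main step in \cite{SSZ15} shows that an irreducible surface of degree $d$,
other than a plane or a sphere, has at most two points that lie on $44d^2$ of
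its circles. The surface is inverted, and the image is shown to be ruled by
means of the flecnode polynomial and the Cayley--Salmon theorem. Its lines are
then studied in complex projective space, using Pl\"ucker coordinates and the
absolute conic as in \cite{NS13}. Sharir and Solomon \cite{SS20}, who treat
general families of curves, use instead the Guth--Zahl theory of flecnodes for
constructible families \cite{GZ18}. To specialize to circles, they also need
the classification of the surfaces that are infinitely ruled by circles
\cite{Lubbes,Schicho01}.

\paragraph{The present proof.}
We use none of these tools. A Taylor expansion shows that a point on more than
ten circles of a surface is singular or umbilic (Lemma~\ref{le:ten}). On a
surface of degree $d$, these points are zeros of an explicit polynomial of
degree at most $6d$. Besides polynomial partitioning and \eqref{eq:planar}, we
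quote only B\'ezout's theorem and the textbook fact that a surface consisting
of umbilics is part of a plane or a sphere.

The number ten is not new. Montaldi \cite[p.~118]{Montaldi86} gives it as a
bound on the number of circles that have five-point contact with a generic
surface at a point, and the count appears to go back to Darboux
\cite{Darboux80}. Closely related computations at non-umbilic points are made
by Giblin and Reeve \cite{GR} and by Kataoka and Takeuchi \cite{KT13}. The
outer counting scheme is also borrowed. Partitioning with a polynomial of large
degree, assigning points and curves to its factors, and applying induction to
the exceptional curves follows \cite{EKS11,GK15} and especially \cite{SS20}.
Our contribution is the observation that the local count supplies all the
geometry that this scheme needs, together with a short derivation of the count
that is valid at every non-umbilic point.

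\section{Algebraic and geometric preliminaries}\label{sec:pre}

This section collects the standard facts that we use. Unless stated otherwise,
polynomials belong to $\RR[x,y,z]$, irreducibility is over $\RR$, and $Z(f)$ is
the zero set of $f$ in $\RR^3$. From now on all implied constants are absolute.

\paragraph{Polynomial partitioning.}
The \emph{cells} of $f$ are the connected components of $\RR^3\setminus Z(f)$.

\begin{theorem}[Guth and Katz {\cite[Theorem 4.1]{GK15}}]\label{th:partition}
For every set of $m$ points in $\RR^3$ and every integer $D\ge1$, there is a
nonzero polynomial $f$ of degree less than $D$, each of whose cells contains
$O(m/D^3)$ of the points.
\end{theorem}

For bounded $D$ one can simply take $f=1$.

\paragraph{B\'ezout's theorem.}
A \emph{trigonometric polynomial of degree $k$} is a real-valued function
$\sum_{|j|\le k}a_je^{ij\theta}$ with $a_k\ne0$. Degrees add under
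multiplication, and such a function has at most $2k$ zeros in $[0,2\pi)$,
counted with multiplicity.

\begin{lemma}\label{le:bezout}
(a) A circle that is not contained in $Z(f)$ meets $Z(f)$ in at most $2\deg f$
points.

\noindent (b) If $g$ and $h$ are nonzero and have no common factor, then
$Z(g)\cap Z(h)$ contains at most $\deg g\cdot\deg h$ circles.
\end{lemma}

\begin{proof}
In (a), the restriction of $f$ to the circle is a nonzero trigonometric
polynomial of degree at most $\deg f$. In (b), the polynomials remain coprime
over $\CC$, so their common zero set in $\CC^3$ has dimension at most one. By
B\'ezout's theorem \cite[Example 12.3.1]{Fulton98}, it has at most
$\deg g\cdot\deg h$ irreducible components. Each circle in it is the set of
real points of a complex conic, which must be one of these components.
\end{proof}

\paragraph{Umbilic points.}
A point $p\in Z(g)$ is \emph{regular} if $\nabla g(p)\ne0$, and \emph{singular}
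otherwise. Near a regular point, $Z(g)$ is an analytic surface. A regular point
is \emph{umbilic} if the two principal curvatures $\kappa_1,\kappa_2$ there are
equal.

\begin{theorem}[see {\cite[Section 3-2]{doCarmo76}}]\label{th:umbilic}
A connected smooth surface in $\RR^3$ all of whose points are umbilic is an
open subset of a plane or of a sphere.
\end{theorem}

\paragraph{Two weak bounds.}
Any $m$ points and $n$ circles satisfy the K\H{o}v\'ari--S\'os--Tur\'an bounds
\cite{KST54}
\begin{equation}\label{eq:kst}
I(\pts,\circles)\le mn^{2/3}+2n
\qquad\text{and}\qquad
I(\pts,\circles)\le (2m)^{1/2}n+m .
\end{equation}
To recall the proof, let $\delta(\cdot)$ denote the degree in the incidence
graph and let $x_+=\max\{x,0\}$. Three points lie on at most one circle, so
$\sum_{\gamma\in\circles}(\delta(\gamma)-2)_+^3\le m^3$. Two circles share at
most two points, so $\sum_{p\in\pts}(\delta(p)-1)_+^2\le 2n^2$. H\"older's
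inequality now gives both bounds.

\section{The main theorem}\label{sec:main}

In this section we prove Theorem~\ref{th:main}, and hence
Theorem~\ref{th:ssz}. The proof of one geometric lemma is postponed to
Section~\ref{sec:popular}.

\medskip
\noindent\emph{Proof of Theorem~\ref{th:main}.}
Fix $q$ and put
\[
F(m,n)=m^{3/7}n^{6/7}+m^{1/2}n^{3/4}+m^{2/3}n^{1/3}q^{1/3}
+m^{6/11}n^{5/11}q^{4/11}\log^{2/11}(m+2)+n .
\]
We show by induction on $n$ that, for a suitable absolute constant $A$,
\begin{equation}\label{eq:claim}
I(\pts,\circles)\le A\big(m+F(m,n)\big).
\end{equation}
This suffices, because
$m^{1/2}n^{3/4}=(m^{3/7}n^{6/7})^{7/8}m^{1/8}\le m^{3/7}n^{6/7}+m$.

The claim is trivial if $m=0$ or $n=0$. Otherwise, let $f$ be the polynomial
given by Theorem~\ref{th:partition} for $\pts$ and
\[
D=\Big\lceil\min\big\{m^{3/7}n^{-1/7},\ \tfrac14n^{1/2}\big\}\Big\rceil .
\]
This choice ensures that
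\begin{equation}\label{eq:D}
nD\le m^{3/7}n^{6/7}+n\le F(m,n)
\qquad\text{and}\qquad
\deg f\le D-1<\tfrac14n^{1/2}.
\end{equation}

Let $g_1,\dots,g_k$ be the distinct irreducible factors of $f$ (there are none
if $f$ is constant), and let $d_i=\deg g_i$. Put $\pts_0=\pts\setminus Z(f)$.
For $i\ge1$, let $\pts_i$ consist of the points of $\pts$ that lie in $Z(g_i)$
but in no $Z(g_j)$ with $j<i$. Similarly, let $\circles_i$ consist of the
circles of $\circles$ that are contained in $Z(g_i)$ but in no $Z(g_j)$ with
$j<i$. Write $m_i=|\pts_i|$ and $n_i=|\circles_i|$. The sets $\pts_i$ partition
$\pts$, the sets $\circles_i$ are disjoint, and
\begin{equation}\label{eq:split}
I(\pts,\circles)=I(\pts_0,\circles)
+\sum_{i=1}^k I(\pts_i,\circles\setminus\circles_i)
+\sum_{i=1}^k I(\pts_i,\circles_i).
\end{equation}

\paragraph{Bounding $I(\pts_0,\circles)$.}
Suppose that the cell $\tau$ contains $m_\tau$ of the points and meets $n_\tau$
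of the circles. Then $m_\tau\le\mu$ for some $\mu=O(m/D^3)$. By
Lemma~\ref{le:bezout}(a), a circle meets at most $2D$ cells, so
$\sum_\tau n_\tau\le2nD$. Apply each of the bounds \eqref{eq:kst} in every cell
and sum, using H\"older's inequality for the first one. This gives
\begin{align*}
I(\pts_0,\circles)&\le\mu^{2/3}\sum_\tau m_\tau^{1/3}n_\tau^{2/3}+4nD
=O\big(mn^{2/3}D^{-4/3}+nD\big),\\
I(\pts_0,\circles)&\le(2\mu)^{1/2}\sum_\tau n_\tau+m_0
=O\big(m^{1/2}nD^{-1/2}+m_0\big).
\end{align*}
If $D\ge m^{3/7}n^{-1/7}$, the first line is $O(m^{3/7}n^{6/7}+nD)$. Otherwise
$D\ge\frac14n^{1/2}$, and the second line is $O(m^{1/2}n^{3/4}+m_0)$. In both
cases
\begin{equation}\label{eq:cells}
I(\pts_0,\circles)=O\big(m_0+F(m,n)\big).
\end{equation}

\paragraph{Bounding $I(\pts_i,\circles\setminus\circles_i)$.}
A circle through a point of $\pts_i$ is contained in no $Z(g_j)$ with $j<i$.
If it belongs to $\circles\setminus\circles_i$, it is therefore not contained
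in $Z(g_i)$ either, and so it has at most $2d_i$ points in $\pts_i$. Hence
\begin{equation}\label{eq:cross}
\sum_{i=1}^k I(\pts_i,\circles\setminus\circles_i)\le2n\sum_{i=1}^kd_i
\le 2nD\le2F(m,n).
\end{equation}

\paragraph{Bounding $I(\pts_i,\circles_i)$: Planes and spheres.}
Let $S$ be the set of indices $i$ for which $Z(g_i)$ is a plane or a sphere.
For $i\in S$ we have $n_i\le q$, so \eqref{eq:planar} gives
\[
I(\pts_i,\circles_i)=O\big(m_i^{2/3}n_i^{1/3}q^{1/3}
+m_i^{6/11}n_i^{5/11}q^{4/11}\log^{2/11}(m+2)+m_i+n_i\big).
\]
Since $\sum m_i\le m$ and $\sum n_i\le n$, H\"older's inequality yields
\begin{equation}\label{eq:round}
\sum_{i\in S}I(\pts_i,\circles_i)=O\Big(\sum_{i\in S}m_i+F(m,n)\Big).
\end{equation}

\paragraph{Bounding $I(\pts_i,\circles_i)$: The other factors.}
Let $T=\{1,\dots,k\}\setminus S$. We borrow the word ``popular'' from
\cite{SSZ15}, but our threshold does not depend on the degree.

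\begin{definition}
Let $g$ be irreducible of degree $d$. A point is \emph{popular} for $g$ if it
lies on more than ten circles contained in $Z(g)$. A circle is
\emph{exceptional} for $g$ if it is contained in $Z(g)$ and passes through more
than $12d$ popular points.
\end{definition}

\begin{lemma}\label{le:exceptional}
If $g$ is irreducible of degree $d$ and $Z(g)$ is neither a plane nor a sphere,
then at most $6d^2$ circles are exceptional for $g$.
\end{lemma}

Let $\pts'$ be the union, over $i\in T$, of the sets of points of $\pts_i$ that
are popular for $g_i$, and put $m'=|\pts'|$. Let $\circles'$ consist of the
circles of $\circles$ that are exceptional for some $g_i$ with $i\in T$. By the
lemma and \eqref{eq:D},
\[
|\circles'|\le6\sum_{i\in T}d_i^2\le6(\deg f)^2<n/2 .
\]
Fix $i\in T$. A point of $\pts_i\setminus\pts'$ lies on at most ten circles of
$\circles_i$, and a circle of $\circles_i\setminus\circles'$ contains at most
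$12d_i$ points of $\pts_i\cap\pts'$. Every other incidence between $\pts_i$ and
$\circles_i$ is an incidence between $\pts_i\cap\pts'$ and $\circles'$.
Summing over $i$, we get
\begin{equation}\label{eq:other}
\sum_{i\in T}I(\pts_i,\circles_i)\le10\sum_{i\in T}|\pts_i\setminus\pts'|
+12nD+I(\pts',\circles').
\end{equation}

\paragraph{Closing the induction.}
We have $m_0+\sum_{i\in S}m_i+\sum_{i\in T}|\pts_i\setminus\pts'|=m-m'$.
Substituting \eqref{eq:cells}--\eqref{eq:other} into \eqref{eq:split} therefore
gives
\[
I(\pts,\circles)\le B\big(m-m'+F(m,n)\big)+I(\pts',\circles'),
\]
where $B$ is an absolute constant that does not depend on $A$. Every term of
$F$ is nondecreasing in $m$ and contains $n$ to a power of at least $1/3$.
Since $|\circles'|<n/2$ and $2^{-1/3}<4/5$, the induction hypothesis gives
\[
I(\pts',\circles')\le A\big(m'+\tfrac45F(m,n)\big).
\]
With $A=5B$, the last two inequalities imply \eqref{eq:claim}. \hfill$\Box$

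\paragraph{Remark.}
The planar bound enters only in \eqref{eq:round}. There, a term
$m^\alpha n^\beta$ with $0<\alpha<1\le\alpha+\beta$ turns into
$m^\alpha n^{1-\alpha}q^{\alpha+\beta-1}$, and the induction closes because the
exponent of $n$ is positive. Planar improvements, such as the recent one of
Chan and Zheng \cite{CZ26}, can thus be substituted directly.

\section{Popular points on an irreducible surface}\label{sec:popular}

We now prove Lemma~\ref{le:exceptional}. The first step is the local count
discussed in the introduction.

\begin{lemma}\label{le:ten}
A regular point of $Z(g)$ that is not umbilic lies on at most ten circles
contained in $Z(g)$.
\end{lemma}

\begin{proof}
After a rigid motion, the point is the origin, and near it $Z(g)$ is a graph
\begin{equation}\label{eq:graph}
z=\varphi_2(x,y)+\varphi_3(x,y)+\varphi_4(x,y)+O\big(|(x,y)|^5\big),
\end{equation}
where $\varphi_j$ is a form of degree $j$ and
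$\varphi_2=\frac12(\kappa_1x^2+\kappa_2y^2)$ with $\kappa_1\ne\kappa_2$. (In
this proof $O(\cdot)$ denotes a Taylor remainder, whose constant may depend on
the surface and the circle.) Put $v=(\cos\theta,\sin\theta)$ and
$w=(-\sin\theta,\cos\theta)$, and regard
\[
Q=\varphi_2(v)=\frac{\kappa_1+\kappa_2}{4}+\frac{\kappa_1-\kappa_2}{4}\cos2\theta,
\qquad K=\varphi_3(v),\qquad L=\varphi_4(v)
\]
as functions of $\theta$, with primes denoting derivatives in $\theta$. Since
$v'=w$ and $\varphi_2(w)=Q(\theta+\pi/2)=Q+\frac12Q''$, we have
\begin{equation}\label{eq:forms}
\varphi_2(v+sw)=Q+sQ'+s^2\big(Q+\tfrac12Q''\big),\qquad
\varphi_3(v+sw)=K+sK'+O(s^2).
\end{equation}

Consider a circle in $Z(g)$ through the origin. Its tangent there has direction
$(v,0)$ for a unique $\theta\in[0,\pi)$. Its center is a nonzero vector
orthogonal to $(v,0)$, so we can write it as $a/(2|a|^2)$, where $a=(bw,c)$ and
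$b,c\in\RR$. The triple $(\theta,b,c)$ determines the circle. For every real
$t$, the point
\[
X(t)=\frac{(tv+t^2bw,\ t^2c)}{\lambda},\qquad\text{where }
\lambda=1+t^2(b^2+c^2),
\]
lies on the circle, because it is in the span of $(v,0)$ and $a$, and satisfies
$|X|^2=t^2/\lambda=X\cdot a/|a|^2$. For small $t$, substitute $X(t)$ into
\eqref{eq:graph} and multiply by $\lambda^2/t^2$. As $\lambda=1+O(t^2)$, the
result is
\[
c+t^2c(b^2+c^2)=\varphi_2(v+tbw)+t\varphi_3(v+tbw)+t^2L+O(t^3).
\]
Using \eqref{eq:forms}, we compare the coefficients of $1$, $t$, and $t^2$ in
turn, and find
\begin{equation}\label{eq:three}
c=Q,\qquad bQ'=-K,\qquad Q^3=\tfrac12b^2Q''+bK'+L .
\end{equation}
Multiply the third equation by $(Q')^2$ and use the second to eliminate $b$.
It follows that $\theta$ is a zero of
\[
R=Q^3(Q')^2-\tfrac12K^2Q''+KK'Q'-L(Q')^2 .
\]
Because $\kappa_1\ne\kappa_2$, the trigonometric polynomials $Q$ and $Q'$ have
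degree exactly $2$. Thus the first term of $R$ has degree exactly $10$. The
other three terms have degree at most $8$, so $R$ has degree $10$, whatever
$\varphi_3$ and $\varphi_4$ may be. Replacing $\theta$ by $\theta+\pi$
preserves $Q$ and $L$ and changes the sign of $K$, so it preserves $R$. Hence
$R$ has at most ten zeros in $[0,\pi)$, counted with multiplicity.

Finally, fix a direction $\theta$ in which there is a circle. If $Q'\ne0$
there, then \eqref{eq:three} determines $b$ and $c$, and the circle is unique.
If $Q'=0$, then $Q''\ne0$ by the formula for $Q$, so \eqref{eq:three} allows at
most two circles. In this case $K=0$ as well, so every term of $R$ vanishes to
order at least two at $\theta$. The number of circles is therefore at most the
number of zeros of $R$ in $[0,\pi)$, counted with multiplicity.
\end{proof}

\paragraph{A polynomial that detects umbilics.}
Let $g$ have degree $d$. Let $H$ be its Hessian matrix, let $J$ be the matrix
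of the linear map $u\mapsto\nabla g\times u$, and set
\[
M=J^{\mathsf T}HJ,\qquad U=2\tr(M^2)-(\tr M)^2 .
\]
Then $U$ is a polynomial of degree at most $6d$. At a singular point $J=0$, so
$U=0$. At a regular point, $J$ annihilates the normal and acts on the tangent
plane as $|\nabla g|$ times a quarter turn. The restriction of the quadratic
form $H$ to the tangent plane is $-|\nabla g|$ times the second fundamental
form, taken with respect to the normal $\nabla g/|\nabla g|$. So the
eigenvalues of $M$ are $0$, $-|\nabla g|^3\kappa_1$, and
$-|\nabla g|^3\kappa_2$, and
\[
U=|\nabla g|^6(\kappa_1-\kappa_2)^2 .
\]
Thus the zeros of $U$ on $Z(g)$ are exactly the singular points and the
umbilic points. By Lemma~\ref{le:ten}, these include all popular points.

\begin{proof}[Proof of Lemma~\ref{le:exceptional}]
It suffices to find a polynomial $h$ of degree at most $6d$ that vanishes at
every popular point and is not divisible by $g$. Indeed, every exceptional
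circle then lies in $Z(g)\cap Z(h)$ by Lemma~\ref{le:bezout}(a), and since $g$
is irreducible, Lemma~\ref{le:bezout}(b) allows at most $6d^2$ such circles.

If $Z(g)$ has no regular point, let $h$ be a partial derivative of $g$ that is
not the zero polynomial. It vanishes on $Z(g)$ and has degree less than $d$.

Otherwise, let $h=U$, and suppose that $g$ divides $U$. Then every regular
point is umbilic. By Theorem~\ref{th:umbilic}, $Z(g)$ contains a nonempty open
subset of a plane or sphere $Z(\sigma)$, where $\sigma$ is irreducible of
degree one or two. This subset contains infinitely many circles, so by
Lemma~\ref{le:bezout}(b) the irreducible polynomials $g$ and $\sigma$ are
proportional. Then $Z(g)$ is a plane or a sphere, contrary to the hypothesis.
\end{proof}

\end{document}
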